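\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\g{\mathfrak g}
\newcommand\E{\mathcal E}
\newcommand\A{\mathcal A}
\newcommand\CC{\mathcal C}
\newcommand\PP{\mathcal P}
\newcommand\af{\mathfrak a}
\newcommand\et{\tilde e}
\newcommand\ft{\tilde f}
\newcommand\ot{\otimes}
\newcommand\ol{\overline}
\newcommand\wt{\operatorname{wt}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Inv{\operatorname{Inv}}
\newcommand\cc{\operatorname{cc}}
\newcommand\pr[2]{\langle #1,#2\rangle}

\title{Generalized energies and cellular automata of arbitrary affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

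\begin{document}

\begin{abstract}
We attach generalized energies to tensor products of simple crystals of
any affine type and prove that they count the particles in a quadrant
swept out by a cellular automaton. This extends a theorem of Kuniba,
Sakamoto and Yamada on one-row crystals of type $D^{(1)}_n$.
For arbitrary Kirillov--Reshetikhin crystals of nonexceptional type, a
subfamily that determines the content of every box is expressed by
ultradiscrete tau functions of higher level. This inverts the rigged
configuration bijection by a closed formula and proves the conjecture of
those authors for all states.
\end{abstract}

\keywords{simple crystal, cellular automaton, generalized energy,
rigged configuration, ultradiscrete tau function}

\maketitle

\section{Introduction}

Let $\g$ be an affine Lie algebra and let $\PP=B_1\ot\cdots\ot B_L$ be a
tensor product of finite $U'_q(\g)$ crystals. The combinatorial $R$
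assigns a local energy to each pair of factors \cite{KMN}, and these add
up to the energy on $\PP$. For one-row crystals of type $D^{(1)}_n$,
Kuniba, Sakamoto and Yamada \cite{KSY2} extracted a family of
\emph{generalized energies} from an explicit formula for $R$. Their main
theorem identifies these with numbers of particles in a quadrant of the
evolution pattern of a cellular automaton. They showed that the numbers
determine the state, and conjectured five relations between them and
ultradiscrete tau functions. They also asked for formulas for the rest
of the family, with the aim of inverting the rigged configuration
bijection $\Phi$. For one-row crystals of type $A^{(1)}_n$ this program
had been completed in \cite{KSY1}.

In this paper we define a generalized energy $\E_\gamma$ for each
coweight $\gamma$ of positive level, with no use of a formula for $R$.
The $B_k$ are arbitrary simple crystals admitting combinatorial $R$'s.
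This covers all Kirillov--Reshetikhin (KR) crystals $B^{r,l}$ of
nonexceptional type and all $B^{r,1}$ in every affine type.

The main result, Theorem \ref{th:main}, is the equality
$\E_\gamma=\rho_\gamma$ with a counting function in this generality.
Particles must now be counted at fractional times as well as integer
ones. The counting functions still determine every box
(Theorem \ref{th:rec}). For KR crystals of types $A^{(1)}_n$ and
$D^{(1)}_n$ we then extend the equality to
\[
\E_\gamma(p)=\rho_\gamma(p)=\sum_{k=1}^L
\bigl(\tau^{k,k}_\gamma(S)-\tau^{k-1,k}_\gamma(S)\bigr),
\qquad S=\Phi(p),
\]
for all states $p$ and all $\gamma$ that are conjugate to a dominant
integral weight under the finite Weyl group (Theorem \ref{th:tau}).
Here $\tau^{j,k}_\gamma$ is an ultradiscrete tau function with two
marked positions. These $\gamma$ account for all the energies in the
main theorem of \cite{KSY2}, including those that are not $R$-invariant.
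They recover each element $p_k\in B_k$ itself, and not only its weight.
The result passes to all nonexceptional types by folding, and it implies
Conjecture 5.3 of \cite{KSY2}.

Several ideas come from earlier work. Our time evolution is modeled on
the factorized dynamics of Hatayama, Kuniba and Takagi \cite{HKT}.
Lemma \ref{le:degree} expresses the energy as a degree accumulated by
maximal Kashiwara operators. A result of this kind for products of
$B^{r,1}$ is due to Naito and Sagaki \cite{NS}, and \cite{ST,Na} treat
the related Demazure grading. Chamber weights and maxima over nonzero
matrix elements are used as in Berenstein and Zelevinsky \cite{BZ}.
Tau functions were linked with crystals in \cite{KOTY,KSY1}, and the
shortenings of Section \ref{ss:ward} are the $*$-crystal operators of
\cite{SaS}. Our proof of the tau function formula rests on a Ward
identity, in place of the bilinear equations of \cite{KSY1}.

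Section \ref{sec:ge} defines the generalized energies, and Section
\ref{sec:ca} the automaton and the counting functions. Section
\ref{sec:main} proves the main theorem. Section \ref{sec:bethe} is
devoted to tau functions.

\section{Generalized energies for simple crystals}\label{sec:ge}

\subsection{Crystals and combinatorial $R$}
Let $\alpha_i,\alpha_i^\vee$ $(i\in I=\{0,\dots,n\})$ be the simple roots
and coroots of $\g$, and $W$ its Weyl group. Let $\g_0$ and $W_0$ be the
finite type parts, indexed by $I_0=I\setminus\{0\}$. Put
$Q=\bigoplus_{i\in I}\mathbb R\alpha_i$ and
$Q_0=\bigoplus_{a\in I_0}\mathbb R\alpha_a$. Normalize the null root by
$\delta\in\alpha_0+Q_0$, and let $\beta\mapsto\ol\beta$ be the projection
$Q\to Q_0$ along $\delta$. For a real root $\beta$, we write
$\ol\beta>0$ or $\ol\beta<0$ according as $\ol\beta$ is a positive or a
negative multiple of a positive root of $\g_0$.

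A \emph{coweight} is a linear form $\gamma$ on $Q$. Its level is
$\ell=\pr\gamma\delta$. The $\Lambda_i$ are defined by
$\pr{\Lambda_i}{\alpha_j}=\delta_{ij}$. A coweight of positive level can
be written $w^{-1}\Lambda$ with $w\in W$ and a unique dominant $\Lambda$.
For a linear form $\mu$ on $Q_0$, let $\hat\mu$ be its extension of
level one.

Let $B$ be a finite regular crystal of level zero, with weights viewed in
$Q_0$, and let $S_w$ be Kashiwara's action of $W$ on $B$. An element $b$
is extremal if $\varepsilon_i(S_wb)\varphi_i(S_wb)=0$ for all $i$ and $w$.
The crystal is \emph{simple} \cite{AK} if, for some dominant $\lambda$,
its weights lie in the convex hull of $W_0\lambda$, exactly one element
$u$ has weight $\lambda$, and all extremal elements have weights in
$W_0\lambda$. The element $u$ is extremal, and we call it the
\emph{vacuum}. We put $\beta(b)=\lambda-\wt b$. Simple crystals are
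connected, and their tensor products and duals are simple \cite{AK}.

The affinization $\Aff(B)$ consists of the $b[d]$ $(d\in\mathbb Z)$, of
weight $\wt b+d\delta$. We identify $b$ with $b[0]$. We consider simple
crystals any two of which admit a combinatorial $R$, that is, a crystal
isomorphism
\begin{equation}\label{R}
\Aff(B)\ot\Aff(B')\to\Aff(B')\ot\Aff(B),\quad
b[d]\ot c[d']\mapsto\tilde c[d'-H]\ot\tilde b[d+H],
\end{equation}
where $\tilde b,\tilde c$ and $H=H(b\ot c)$ depend only on $b\ot c$, and
$H(u\ot u')=0$. It sends $u\ot u'$ to $u'\ot u$. If $B=B'$, then
$\tilde c\ot\tilde b=b\ot c$ by connectedness. The KR crystals of
nonexceptional type \cite{FOS,O} and the crystals $B^{r,1}$ of any type
\cite{K2} have these properties.

\subsection{Generalized local energies}
With Kashiwara's tensor product rule and $x_+=\max(x,0)$, one has
\begin{equation}\label{max}
\begin{split}
\et_i^{\max}(x\ot y)&=\et_i^{\max}x\ot
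\et_i^{(\varepsilon_i(y)-\varphi_i(x))_+}y,\\
\ft_i^{\max}(x\ot y)&=\ft_i^{(\varphi_i(x)-\varepsilon_i(y))_+}x\ot
\ft_i^{\max}y.
\end{split}
\end{equation}
For a reduced word $w=s_{i_m}\cdots s_{i_1}$ put
$E_w=\et_{i_m}^{\max}\cdots\et_{i_1}^{\max}$ and
$F_w=\ft_{i_m}^{\max}\cdots\ft_{i_1}^{\max}$. These do not depend on the
word. Indeed, in a crystal of finite type and rank two, both sides of a
braid relation give the highest (respectively lowest) element of the
component \cite{K1}.

For $\gamma=w^{-1}\Lambda$ of level $\ell>0$ and $b\in B$, set
\begin{equation}\label{psi}
\psi_\gamma(b)=\pr{\Lambda}{\wt F_wu-\wt F_wb},
\end{equation}
where $F_w$ acts on $\Aff(B)$. This depends only on $\gamma$, since any
choice of $w$ arises from the shortest one by adding letters $s_i$ with
$\pr\Lambda{\alpha_i}=0$ on the left. For dominant $\gamma$ it equals
$\pr\gamma{\beta(b)}$. In particular $\psi_{\Lambda_0}=0$.
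In the notation of \eqref{R}, the \emph{generalized local energy} is
\[
g_\gamma(b\ot c)=\ell H(b\ot c)+\psi_\gamma(\tilde c)-\psi_\gamma(c).
\]

\begin{example}\label{ex:D}
Let $\g=D^{(1)}_n$ with $n\ge4$, and let
$\zeta=(\zeta_1,\dots,\zeta_n,\ol\zeta_n,\dots,\ol\zeta_1)\in B^{1,l}$.
We write $\mathsf v_a,\mathsf w_a$ for the functions $v_a,w_a$ of
\cite{KSY2}. Then $H=\mathsf v_0$. Summing the formulas for $R$ in
\cite[Theorem 2.1]{KSY2} shows that each function in the first column
below is $H+\psi(\tilde c)-\psi(c)$, with $\psi$ as in the second.
\[
\begin{array}{l|l|l}
\text{function}&\psi(\zeta)&\gamma\\ \hline
\mathsf v_0&0&\Lambda_0\\
\mathsf v_0^{\sigma_1}&l-\zeta_1+\ol\zeta_1&\Lambda_1\\
\mathsf v^*_{n-1}&\ol\zeta_1+\dots+\ol\zeta_{n-1}+\zeta_n&\Lambda_{n-1}\\
\mathsf v_{n-1}&\ol\zeta_1+\dots+\ol\zeta_n&\Lambda_n\\
\mathsf w_a-\mathsf v_a\ (1\le a\le n-2)&l-\zeta_1-\dots-\zeta_a&
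\gamma_a=w_{(a)}\Lambda_n\\
\mathsf v_a\ (1\le a\le n-2)&\ol\zeta_1+\dots+\ol\zeta_a&
\end{array}
\]
Here $w_{(a)}$ is the longest element of
$\langle s_{a+1},\dots,s_n\rangle$. The operator $F_{w_{(a)}}$ turns all
the letters $a+1,\dots,\ol{a+1}$ into $\ol{a+1}$. It follows that
$\psi=\psi_\gamma$ in the first five rows. Adding the last two rows gives
$\mathsf w_1=g_{\Lambda_0+\Lambda_1}$ and $\mathsf w_a=g_{\Lambda_a}$ for
$2\le a\le n-2$. So $\mathsf v_a$ is a difference of two $g_\gamma$'s.
\end{example}

\subsection{Generalized energies}
Let $u_k\in B_k$ be the vacuum and $\lambda_k$ its weight. For
$p=p_1\ot\cdots\ot p_L\in\PP$ write $p_{[k]}=p_1\ot\cdots\ot p_k$. Let
$p_k^{(j)}\in B_k$ be the result of moving $p_k$ to the left of
$p_j\ot\cdots\ot p_{k-1}$ by $R$, with $p_k^{(k)}=p_k$. The
\emph{generalized energy} is
\[
\E_\gamma(p)=\sum_{0\le j<k\le L}g_\gamma(p_j\ot p_k^{(j+1)}).
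\]
In the term $(0,k)$, the boundary element $p_0$ is any vacuum for which
$p_k^{(0)}=u_k$. One may always take $p_0=u_k$. The element $u_\infty$ of
\cite{KSY2} also qualifies, and Lemma \ref{le:degree} will show that the
choice is immaterial. The sum over $j$ telescopes:
\begin{equation}\label{tel}
\E_\gamma(p)=\sum_{k=1}^L\bigl(\ell H_k-\psi_\gamma(p_k)\bigr),\qquad
H_k=\sum_{0\le j<k}H(p_j\ot p_k^{(j+1)}).
\end{equation}
We write $\E=\E_{\Lambda_0}=\sum_kH_k$.

\section{Cellular automaton of arbitrary affine type}\label{sec:ca}

\subsection{States and time evolution}
Let $\Inv(w)$ be the set of positive roots that $w$ makes negative. Write
$w\le w'$ if $\Inv(w)\subset\Inv(w')$. This means that a reduced word of
$w'$ arises from one of $w$ by adding letters on the left. The alcove of
$w$ is $\A_w=\{\mu\mid w\hat\mu\text{ is dominant}\}$. The chamber
$\CC=\{\mu\mid\pr\mu{\alpha_a}\ge0\ (a\in I_0)\}$ is the union of the
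$\A_w$ with $w$ in
\[
W^+=\{w\in W\mid\ol\beta<0\text{ for all }\beta\in\Inv(w)\}.
\]
If $w<s_iw\in W^+$, then $\ol{w^{-1}\alpha_i}<0$. Since $u$ is extremal,
induction gives $\wt E_wu=w\lambda$ and $\varphi_i(E_wu)=0$ in this
situation. Hence, by \eqref{max},
\begin{equation}\label{causal}
E_w(u\ot x)=E_wu\ot E_wx,\qquad E_w(x\ot y)=E_wx\ot y'
\qquad(w\in W^+)
\end{equation}
for some $y'$. For a state $p\in\PP$ write
$E_wp=p^w_1\ot\cdots\ot p^w_L$ with $p_k^w\in\Aff(B_k)$.
By \eqref{causal}, $p_k^w$ depends only on $p_{[k]}$.

Fix a \emph{time direction} $\eta\in\CC$ such that $\pr\eta{\alpha_a}>0$
whenever $\pr{\alpha_a^\vee}{\lambda_k}>0$ for some $k$. For real
$t\ge0$ let $w(t)$ be the shortest element with $t\eta\in\A_{w(t)}$. Its
inversions are the positive roots on which $\widehat{t\eta}$ is negative.
So $w(t)$ lies in $W^+$ and increases with $t$. The \emph{state at time
$t$} is $E_{w(t)}p$. It changes at a discrete set of times, by operators
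$\et_i^{\max}$, each of which is one left to right sweep over the boxes.

\begin{lemma}\label{le:deep}
Let $B$ be simple. There is $\mu_0\in\CC$ such that $E_w$ and $F_w$ are
constant maps on $B$ whenever $\A_w$ meets $\mu_0+\CC$.
\end{lemma}

\begin{proof}
Fix $x\in B$ and put $\beta^w=\lambda-\ol{w^{-1}\wt E_wx}$. Since
$s_i\wt(\et_i^{\max}y)=\wt y-\varphi_i(y)\alpha_i$, we have
\begin{equation}\label{dec}
\beta^{s_iw}=\beta^w+\varphi_i(E_wx)\,\ol{w^{-1}\alpha_i}
\qquad(w<s_iw\in W^+).
\end{equation}
Thus $\beta^w$ decreases along $W^+$, and it takes finitely many values.
Choose $w_1\in W^+$ at which its height is least. Then
$\varphi_i(E_wx)=0$ whenever $w_1\le w<s_iw\in W^+$. So there is $y\in B$
with $E_wx=S_wy$ for all $w\ge w_1$ in $W^+$.

If $\A_w$ lies in $\CC$ far from its walls, then $w$ and all $s_iw$ are
in $W^+$ and are $\ge w_1$. For such $w$,
\[
\varphi_i(S_wy)=0\ \text{ if }\ \ol{w^{-1}\alpha_i}<0,\qquad
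\varepsilon_i(S_wy)=0\ \text{ if }\ \ol{w^{-1}\alpha_i}>0,
\]
because $s_iw>w$ in the first case and $s_iw<w$ in the second. A group of
translations of finite index acts trivially on $B$, so the same holds for
every $w\in W$. Hence $y$ is extremal of dominant weight, that is, $y=u$.
As $B$ is finite, this proves the claim for $E_w$. For $F_w$, use the
dual crystal.
\end{proof}

\subsection{Counting particles}
For $w\in W^+$ put $\beta_k^w=\lambda_k-\ol{w^{-1}\wt p_k^w}$. This is a
nonnegative combination of the $\alpha_a$, $a\in I_0$. It measures how
far the $k$th box is from the empty box $E_wu_k$. The \emph{number of
particles} in this box at time $t$ is
\[
\af_k(t)=\pr\eta{\beta_k^{w(t)}}\ge0 .
\]
It vanishes only for an empty box. Indeed, if $\pr\eta{\beta_k^w}=0$, then
$\beta_k^w$ is orthogonal to $\lambda_k$, and
$|\lambda_k-\beta_k^w|\le|\lambda_k|$ forces $\beta_k^w=0$. The
\emph{counting function} is
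\begin{equation}\label{rho}
\rho_\gamma(p)=\ell\sum_{k=1}^L\int_0^\infty\af_k(t)\,dt
-\sum_{k=1}^L\psi_\gamma(p_k).
\end{equation}
The first term counts the whole quadrant, and the second corrects the
count in its top row. The integrands are step functions, and the next
lemma shows that the integrals are finite sums.

\begin{lemma}\label{le:empty}
For large $T$ and $w=w(T)$, we have $p_k^w=(E_wu_k)[-d_k]$ for all $k$,
where $d_k=\int_0^\infty\af_k(t)\,dt$ and $[-d_k]$ lowers the affine
part by $d_k$.
\end{lemma}

\begin{proof}
For $\mu\in\A_w$ with $w\in W^+$, put
\[
\Theta_k(\mu)=\pr{\hat\mu}{\lambda_k-w^{-1}\wt p_k^w}
=\pr\mu{\lambda_k}-\pr{w\hat\mu}{\wt p_k^w}.
\]
This does not depend on the alcove chosen for $\mu$, for the same reason
as in \eqref{psi}. So $\Theta_k$ is continuous on $\CC$, it vanishes at
$0$, and it is affine with gradient $\beta_k^w$ on $\A_w$. Therefore
$\Theta_k(T\eta)=\int_0^T\af_k(t)\,dt$.

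By Lemma \ref{le:deep} for $\PP$, the function $\Theta_k$ is constant on
some $\mu_0+\CC$. Since $\Theta_k(T\eta)\le\Theta_k(T\eta+\mu_0)$, the
integral is bounded. By \eqref{dec} for $\PP$, the sum $\sum_k\af_k(t)$
is nonincreasing. It takes finitely many values, so it is eventually $0$.
Then $p_k^w=(E_wu_k)[-d]$ for some $d$, and
$\Theta_k(T\eta)=\pr{\widehat{T\eta}}{d\delta}=d$.
\end{proof}

Put $\nabla\rho_\gamma=\rho_\gamma(p_{[k]})-\rho_\gamma(p_{[k-1]})$, where
$\rho_\gamma(p_{[0]})=0$.

\begin{theorem}\label{th:rec}
We have $\psi_\gamma(p_k)=\ell\,\nabla\rho_{\Lambda_0}-\nabla\rho_\gamma$,
and these numbers determine $p_k$ as follows. Take a reduced word
$w=s_{i_m}\cdots s_{i_1}$ with $F_w$ constant on $B_k$, and put
$w_r=s_{i_r}\cdots s_{i_1}$. Then
\begin{equation}\label{rec}
\begin{split}
p_k&=\et_{i_1}^{\,n_1}\cdots\et_{i_m}^{\,n_m}F_wu_k,\\
n_r&=\varphi_{i_r}(F_{w_{r-1}}u_k)
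+\psi_{w_r^{-1}\Lambda_{i_r}}(p_k)-\psi_{w_{r-1}^{-1}\Lambda_{i_r}}(p_k).
\end{split}
\end{equation}
If $B_k$ is multiplicity free over $\g_0$, one may instead take the
longest element $w$ of $W_0$. In the first line of \eqref{rec}, $F_wu_k$
is then replaced by the $I_0$-lowest element of weight
$w\lambda_k-\sum_{a\in I_0}\psi_{w^{-1}\Lambda_a}(p_k)\alpha_a$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{causal} and \eqref{rho}. By
\eqref{psi}, $n_r=\varphi_{i_r}(F_{w_{r-1}}p_k)$, so that
$p_k=\et_{i_1}^{\,n_1}\cdots\et_{i_m}^{\,n_m}F_wp_k$. In the first case
$F_wp_k=F_wu_k$ in $B_k$. In the second case $F_wp_k$ is $I_0$-lowest and
has the stated weight.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Energies as counting functions}

\begin{theorem}\label{th:main}
Let $\g$ be any affine Lie algebra, and let $B_1,\dots,B_L$ be simple
crystals admitting combinatorial $R$'s. For every state $p$, every time
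direction $\eta$ and every coweight $\gamma$ of positive level,
\[
\E_\gamma(p)=\rho_\gamma(p).
\]
The equality holds box by box: $H_k=\int_0^\infty\af_k(t)\,dt$.
\end{theorem}

The remaining ingredient of the proof is the following.

\begin{lemma}\label{le:degree}
If $w\in W^+$ and $p_k^w=(E_wu_k)[-d_k]$ for all $k$, then $H_k=d_k$.
\end{lemma}

\begin{proof}
Let $\pi$ be the composition of affine $R$'s that moves the last factor
of $p_0\ot p_{[k]}$ to the front. The first factor of $\pi(p_0\ot p_{[k]})$
is $u_k[-H_k]$. By \eqref{causal}, the first factor of
$E_w\pi(p_0\ot p_{[k]})$ is $(E_wu_k)[-H_k]$.

On the other hand $\pi$ commutes with $E_w$, and \eqref{causal} gives
\[
E_w(p_0\ot p_{[k]})=E_wp_0\ot(E_wu_1)[-d_1]\ot\cdots\ot(E_wu_k)[-d_k].
\]
For any two vacua, $R(E_wu\ot E_wu')=E_wR(u\ot u')=E_wu'\ot E_wu$. So
$\pi$ merely permutes the displayed factors, and the first one becomes
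$(E_wu_k)[-d_k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemmas \ref{le:empty} and \ref{le:degree} give
$H_k=\int_0^\infty\af_k(t)\,dt$. Now compare \eqref{tel} with \eqref{rho}.
\end{proof}

Together with \eqref{causal}, the two lemmas also show that
\begin{equation}\label{pad}
\E(u\ot p)=\E(p)\quad\text{for any vacuum }u.
\end{equation}

\subsection{Integer and fractional times}
In Example \ref{ex:D}, take $\hat\eta=\Lambda_1$. Then $w(t)$ is constant
on each interval $(m,m+1]$, and $w(t)=w_*^{(m)}\cdots w_*^{(1)}$ there,
where $w_*^{(1)}=s_0s_2\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_2s_0$ and
$w_*^{(i+1)}=\sigma w_*^{(i)}\sigma$. Here $\sigma$ is the diagram
automorphism $0\leftrightarrow1$, $n-1\leftrightarrow n$. By
\cite[Theorem 2 and its proof]{HKT}, the evolution $T_\infty$ defined by
the combinatorial $R$ equals $\sigma E_{w_*^{(1)}}$. Hence on $(m,m+1]$
the number $\af_k(t)$ is $\af(\zeta)=l_k-\zeta_1+\ol\zeta_1$, where
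$\zeta$ is the $k$th box of $T_\infty^m(p)$. At level one,
\[
\rho_\gamma(p)=\sum_k(\af-\psi_\gamma)(p_k)
+\sum_{m\ge1}\sum_k\af\bigl(T^m_\infty(p)_k\bigr).
\]
This is the counting function of \cite{KSY2}. Thus Theorem \ref{th:main}
contains Theorem 4.1 of that paper.

\begin{example}
Integer times do not suffice in general. Let $\g$ be of type $D^{(1)}_n$
or $E^{(1)}_{6,7,8}$, with highest root $\theta$, and let $r$ be the node
adjacent to $0$. Then $B^{r,1}=B(\theta)\sqcup\{\emptyset\}$. Take $L=1$,
$p=\emptyset$ and $\eta=\theta^\vee$. Up to $t=\frac12$ we have
$\af_1(t)=2$. At that time $\et_0^{\max}$ sends both $\emptyset$ and $u$
to the lowest element, and the box becomes empty. So
$\rho_{\Lambda_0}(p)=1=H(u\ot\emptyset)$, whereas a count at integer
times gives $2$.
\end{example}

\section{Tau functions and combinatorial Bethe ansatz}\label{sec:bethe}

Until Section \ref{ss:fold}, $\g$ is $A^{(1)}_n$ or $D^{(1)}_n$ $(n\ge4)$,
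and $B_k=B^{r_k,l_k}$ are arbitrary KR crystals. We identify coweights
with weights modulo $\delta$. The Cartan matrix of $\g_0$ is $(C_{ab})$.
A state is \emph{highest} if it is killed by all $\et_a$, $a\in I_0$.

\subsection{Rigged configurations}
A string $s$ has a color $a_s\in I_0$, a length $\nu_s\in\mathbb Z_{>0}$
and a rigging $J_s\in\mathbb Z$. For a finite multiset $S$ of strings and
$0\le k\le L$, put
\begin{gather*}
\kappa^k_s=\sum_{i\le k,\ r_i=a_s}\min(\nu_s,l_i)
-\sum_{t\in S}C_{a_sa_t}\min(\nu_s,\nu_t)-J_s,\\
\cc_k(S)=\frac12\sum_{s,t\in S}C_{a_sa_t}\min(\nu_s,\nu_t)
+\sum_{s\in S}\kappa_s^k,\qquad
\beta(S)=\sum_{s\in S}\nu_s\alpha_{a_s}.
\end{gather*}
The number $\kappa_s^L$ is the \emph{corigging}. The rigged configuration
bijection assigns such a multiset $\Phi(p)$ to every state, highest or
not. Its coriggings are nonnegative, and $\beta(\Phi(p))=\beta(p)$.

We use the following properties, from \cite{KSS,DS} in type $A$ and from
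\cite{OSSS} in type $D$. For (P2) see \cite{Sch,Sak}. These papers write
tensor factors in the opposite order.
\begin{itemize}
\item[(P1)] For a vacuum $u$, we have $\Phi(p\ot u)=\Phi(p)$, and
$\Phi(u\ot p)$ has the same colors, lengths and coriggings as $\Phi(p)$.
(The recursion defining $\Phi$ changes nothing for a vacuum factor, and it
refers only to colors, lengths and coriggings. See also \cite{LS}.)
\item[(P2)] $\Phi$ intertwines $\et_a,\ft_a$ $(a\in I_0)$ with the
following operations, when the result is nonzero. Among the strings of
color $a$ with least rigging, which is negative, $\et_a$ takes a shortest
one, shortens it by $1$ and raises its rigging by $1$. A selected string
of length $1$ has rigging $-1$ and is deleted. If all riggings of color
$a$ are positive, $\ft_a$ creates a string of length $1$ and rigging $-1$.
Otherwise it takes a longest string of least rigging, lengthens it by $1$
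and lowers its rigging by $1$. All other coriggings are kept.
\item[(P3)] Let $\star$ be the Lusztig involution, and let $p^\diamond$ be
the highest element in the $I_0$-component of
$p_L^\star\ot\cdots\ot p_1^\star$. For highest $p$, $\Phi(p^\diamond)$ is
$\Phi(p)$ with riggings and coriggings exchanged.
\item[(P4)] $B^{r,l}$ is irreducible over $\g_0$ unless $\g=D^{(1)}_n$
and $2\le r\le n-2$. In that case the last factor of a state can be split.
The splitting $B^{r,l}\to B^{r,l-1}\ot B^{r,1}$ $(l\ge2)$ does not change
$\Phi(p)$. The splitting $B^{r,1}\to B^{r-1,1}\ot B^{1,1}$ adds one string
of length $1$ and corigging $0$ in each color $1,\dots,r-1$, and keeps the
other riggings and coriggings.
\item[(P5)] For highest $p$,
$\cc_L(\Phi(p))=\sum_{1\le j<k\le L}H(p_j\ot p_k^{(j+1)})
+\sum_kD_k(p_k^{(1)})$,
where $D_k$ is a function on $B_k$ with $D_k(u_k)=0$.
\item[(P6)] $\Phi(p)$ is invariant under the combinatorial $R$.
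\end{itemize}

Putting enough vacuum factors on the left makes any state highest, and
makes every $p_k^{(1)}$ a vacuum. So (P1), (P5) and \eqref{pad} give
\begin{equation}\label{Ecc}
\E(p)=\cc_L(\Phi(p))\qquad\text{for all }p\in\PP.
\end{equation}

\subsection{Ultradiscrete tau functions of higher level}
Let $\Gamma$ be the set of $\gamma=w^{-1}\Lambda$ with $w\in W_0$ and
$\Lambda\neq0$ dominant integral. For $\gamma\in\Gamma$ put
\[
\gamma^-=\sum_{a\in I_0}\bigl(-\pr\gamma{\alpha_a}\bigr)_+\Lambda_a,
\qquad\gamma^+=\gamma+\gamma^-.
\]
Let $V$ and $V'$ be the integrable irreducible $\g$-modules with highest
weights $\Lambda$ and $\gamma^-$, of levels $\ell$ and $\ell'$. Thus
$V'=\mathbb C$ if $\gamma$ is dominant. Their top graded pieces
$\ol V,\ol V{}'$ are irreducible over $\g_0$. Fix nonzero vectors
$v_\gamma\in\ol V$ and $v_{\gamma^-}\in\ol V{}'$ of the indicated weights.

Let $e_a,f_a,h_a$ be the Chevalley generators of $\g_0$, and let
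$\mathfrak n$ be generated by the $e_a$. By \cite{PRV}, a vector
$v\in\ol V$ of weight $\gamma$ is the coefficient of $v_{\gamma^-}$ in a
(unique) $\mathfrak n$-invariant vector of weight $\gamma^+$ in
$\ol V\ot\ol V{}'$ if and only if
$e_a^{\pr{\gamma^-}{\alpha_a}+1}v=0$ for all $a\in I_0$. The extremal
vector $v_\gamma$ satisfies this. Write the invariant vector as
\begin{equation}\label{sing}
\sum_\beta\mathbf v_\beta,\qquad
\mathbf v_0=v_\gamma\ot v_{\gamma^-},\qquad
\mathbf v_\beta\in U(\mathfrak n)_\beta v_\gamma\ot\ol V{}'.
\end{equation}
The last inclusion holds because the invariant vector defines an
$\mathfrak n$-map from the dual of $\ol V{}'$ to $\ol V$, which sends the
lowest vector to $v_\gamma$.

Denote the modes of $x\in\g_0$ by $x_d$, and put
$f_a(z)=\sum_{d\in\mathbb Z}f_{a,d}z^{-d}$. On an integrable highest
weight module of level $\ell$ one has $f_a(z)^{\ell+1}=0$ \cite{LP}.
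Number the strings of $S$ so that $\nu_1\le\dots\le\nu_N$, and take
variables $c_s,z_s$ $(1\le s\le N)$ and $q_i$ $(1\le i\le L)$.
For $0\le j\le k\le L$ define
\begin{gather*}
\phi_a^{jk}(z)=\prod_{j<i\le k,\ r_i=a}(z+q_i),\qquad
Y_a(z)=f_a(z)\ot1+\phi_a^{jk}(z)\,1\ot f_a(z),\\
G(v)=e^{c_1Y_{a_1}(z_1)}\cdots e^{c_NY_{a_N}(z_N)}v
\qquad(v\in\ol V\ot\ol V{}'),\\
G=G(\mathbf v),\qquad
\mathbf v=\sum_\beta q^\beta\mathbf v_\beta,\qquad
q^\beta=\prod_{a\in I_0}\phi_a^{jk}(0)^{\pr{\Lambda_a}\beta}.
\end{gather*}
Since the gradings of $V$ and $V'$ are bounded on one side, $G(v)$ is a
polynomial in the $c_s,q_i$ and a power series in
$z_1,z_2/z_1,\dots,z_N/z_{N-1}$. Assign the degrees
\[
\deg c_s=-\kappa_s^j,\qquad\deg z_s=-\nu_s,\qquad\deg q_i=-l_i,
\]
and let the degree of a series be the largest degree of a monomial that
occurs in it. The \emph{ultradiscrete tau function} is
\begin{equation}\label{tau}
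\tau^{j,k}_\gamma(S)=\ell\cc_j(S)+\ell'\cc_k(S)
-\pr{\gamma^+}{\beta(S)}+\deg G.
\end{equation}

The series $G$ depends only on $\gamma$, the colors $a_1,\dots,a_N$ and
the nodes $r_{j+1},\dots,r_k$. The power series variables have degree
$\le0$. So, by Dickson's lemma, a fixed finite set of monomials computes
$\deg G$ for all real $\kappa_s^j$, $l_i>0$ and
$0\le\nu_1\le\dots\le\nu_N$. Thus \eqref{tau} is piecewise linear.
At level one it reduces to a maximum over subsets of $S$; see
\eqref{lev1}.

The top degree part of a product is the product of the top degree parts.
Hence multiplication by a nonzero scalar series adds its degree. It
follows that \eqref{tau} does not depend on the numbering of strings of
equal length. Indeed, two neighboring exponentials commute after
multiplication by a power of $z_s-z_{s+1}$, by locality of the currents.

\begin{theorem}\label{th:tau}
Let $p\in\PP$, $S=\Phi(p)$, $\gamma\in\Gamma$ and $0\le j\le k\le L$. Then
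\begin{equation}\label{two}
\tau^{j,k}_\gamma(S)=\ell\,\E(p_{[j]})+\ell'\E(p_{[k]})
-\pr{\gamma^+}{\beta(p_{[k]})}+\psi_\gamma(p_{j+1}\ot\cdots\ot p_k),
\end{equation}
where the last term is $0$ if $j=k$. Consequently
\begin{equation}\label{three}
\E_\gamma(p_{[k]})=\rho_\gamma(p_{[k]})
=\sum_{j=1}^k\bigl(\tau^{j,j}_\gamma(S)-\tau^{j-1,j}_\gamma(S)\bigr).
\end{equation}
For dominant $\gamma$ the sum equals $\tau^{k,k}_\gamma(S)$.
\end{theorem}

KR crystals are multiplicity free over $\g_0$. So \eqref{two} and the
last part of Theorem \ref{th:rec} yield the following.

\begin{corollary}\label{co:inv}
The $k$th factor of $\Phi^{-1}(S)$ is given by \eqref{rec}, in the form
with the longest element of $W_0$, where
\[
\psi_\gamma(p_k)=\ell\bigl(\tau^{k,k}_{\Lambda_0}(S)
-\tau^{k-1,k-1}_{\Lambda_0}(S)\bigr)
-\tau^{k,k}_\gamma(S)+\tau^{k-1,k}_\gamma(S).
\]
\end{corollary}

All the coweights in Example \ref{ex:D} belong to $\Gamma$. For
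$\gamma_a$, the weight $\gamma_a^-$ is $\Lambda_n$ or $\Lambda_{n-1}$, so
$V$ and $V'$ both have level one.

\subsection{Ward identity and truncation}\label{ss:ward}
We first show that $\tau^{j,k}_\gamma(\Phi(p))$ does not see the boxes
to the right of $p_k$. Fix $j\le k\le m$ and $a\in I_0$. For a polynomial
$\phi=\sum\phi_dz^d$ write $e_a[\phi]=\sum\phi_de_{a,d}$. Put
\begin{gather*}
X=e_a[\phi_a^{jm}]\ot1+1\ot e_a[\phi_a^{km}],\qquad
K_d=h_{a,d}\ot1+1\ot h_{a,d},\\
\phi=\phi_a^{jm},\qquad
\chi(z)=\ell z\phi'(z)+\ell'\phi_a^{jk}(z)\,z(\phi_a^{km})'(z).
\end{gather*}
Split $K(z)=\sum K_dz^{-d}$ as $K^-(z)+K^+(z)$, with $d<0$ in $K^-$ and
$d\ge0$ in $K^+$. The next lemma holds for any two integrable irreducible
highest weight modules $V,V'$.

\begin{lemma}\label{le:ward}
For $v\in\ol V\ot\ol V{}'$ of weight $\omega$,
\begin{equation}\label{ward}
XG(v)-G(Xv)=\sum_{s:\,a_s=a}c_s\mathcal D_sG(v),
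\end{equation}
where
\begin{multline*}
\mathcal D_s=\chi(z_s)-z_s\phi'(z_s)c_s\partial_{c_s}
+\phi(z_s)\Bigl(K^-(z_s)+\pr\omega{\alpha_a}\\
+z_s\partial_{z_s}-c_s\partial_{c_s}
-\sum_{t\ne s}C_{aa_t}\frac{z_s}{z_s-z_t}c_t\partial_{c_t}\Bigr).
\end{multline*}
The fraction is expanded in $z_t/z_s$ for $t>s$ and in $z_s/z_t$ for
$t<s$. Moreover
\begin{equation}\label{bound}
\deg XG(v)\le\deg G(v),\qquad
\deg c_s\mathcal D_sG(v)\le\deg G(v)-\kappa_s^m.
\end{equation}
\end{lemma}

\begin{proof}
The defining relations of $\g$ give
\[
[X,Y_b(z)]=\delta_{ab}\bigl(\phi(z)K(z)+\chi(z)\bigr),\qquad
[K_d,Y_b(z)]=-C_{ab}z^dY_b(z).
\]
Write $Y=Y_a$. In $[X,Y(x_1)\cdots Y(x_r)]$, move every $K^-$ to the left
and every $K^+$ to the right. Each pair $x,x'$ of the variables then
contributes
\[
-2\,\frac{x\phi(x)Y(x')-x'\phi(x')Y(x)}{x-x'}
\]
times the remaining currents. The currents $Y$ commute with each other.
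So this term is regular at $x=x'=z$, with value
$2\phi\,z\partial_zY-2(\phi+z\phi')Y$. Set all variables equal to $z$,
multiply by $c^r/r!$ and sum over $r$. We obtain
\[
[X,e^{cY}]=c\bigl(\chi-z\phi'c\partial_c
+\phi\,(K^-+z\partial_z-c\partial_c)\bigr)e^{cY}+c\,\phi\,e^{cY}K^+.
\]
Apply this to each factor of color $a$ in $G(v)$. Moving $K^-(z_s)$ to the
far left and $K^+(z_s)$ to the far right produces the sum over $t\ne s$.
Finally $K^+(z_s)v=\pr\omega{\alpha_a}v$. This proves \eqref{ward}.

For \eqref{bound}, note that $\deg c_s\phi(z_s)=-\kappa_s^m$, and that
$\chi(z_s)$ and $z_s\phi'(z_s)$ have degree at most $\deg\phi(z_s)$. The
operator in parentheses and $X$ do not raise degrees.
\end{proof}

A \emph{shortening at $m$} is the following change of $S$. Take a color
on which the minimum of $\kappa^m$ is negative, and a shortest string $s$
of that color attaining the minimum. Lower $\nu_s$ by $1$, change $J_s$ so
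that $\kappa_s^m$ rises by $1$, and keep all other riggings. If $\nu_s=1$,
we require $\kappa_s^m=-1$ and delete the string. This is the operation
$\et_a$ of (P2) with the roles of $J$ and $\kappa^m$ exchanged.

\begin{lemma}\label{le:short}
A shortening at $m\ge k$ does not change $\tau^{j,k}_\gamma(S)$.
\end{lemma}

\begin{proof}
Let $a=a_s$, and number $s$ first among the strings of its length.
Interpolate with $\epsilon\in[0,1]$ by
\[
\nu_s\to\nu_s-\epsilon,\qquad\kappa_s^m\to\kappa_s^m+\epsilon,\qquad
\kappa_t^m\to\kappa_t^m+C_{aa_t}\epsilon\quad(t>s),
\]
keeping $\kappa_t^m$ for $t<s$. The numbering stays valid, so the series
$G$ is fixed and only the degrees vary. Let $n_j$ be the number of $i$
with $j<i\le m$, $r_i=a$ and $l_i\ge\nu_s$, and define $n_k$ likewise.
As functions of $\epsilon$, the quantities $\kappa_s^j$, $\cc_j$ and
$\cc_k$ have slopes $1+n_j$, $n_j$ and $n_k$. So the first three terms of
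\eqref{tau} have total slope
\[
\varsigma=\ell n_j+\ell'n_k+\pr{\gamma^+}{\alpha_a}.
\]
The degree of a monomial with exponent $m_t$ in $c_t$ and exponent $d_s$
in $z_s$ has slope
\begin{equation}\label{slope}
d_s-(1+n_j)m_s-\sum_{t>s}C_{aa_t}m_t.
\end{equation}

Now let $0<\epsilon<1$. The length of $s$ differs from all other lengths
and from all $l_i$. Also $\kappa_s^m<0$, and $\kappa_s^m<\kappa_t^m$ for
every other $t$ of color $a$. This last point holds for $t<s$ because
such $t$ started with $\kappa_t^m\ge\kappa_s^m+1$, and for $t>s$ because
$\kappa_t^m$ has slope $2$.

By \eqref{sing} and the choice of $q^\beta$,
\[
X\mathbf v=\phi_a^{km}(0)\bigl(\phi_a^{jk}(0)\,e_a\ot1+1\ot e_a\bigr)
\mathbf v=0 .
\]
By \eqref{bound}, all terms of \eqref{ward} for $v=\mathbf v$ other than
$c_s\mathcal D_sG$ have degree less than $\deg G-\kappa_s^m$. So the part
of $c_s\mathcal D_sG$ of that degree vanishes. The top degree part of
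$\phi(z_s)$ is a single monomial, of exponent $n_j$ in $z_s$. After
division by this monomial, the top degree part of $\mathcal D_s$ is the
Euler operator
\[
\varsigma+z_s\partial_{z_s}-(1+n_j)c_s\partial_{c_s}
-\sum_{t>s}C_{aa_t}c_t\partial_{c_t}.
\]
It therefore kills the top degree part of $G$. In other words,
\eqref{slope} equals $-\varsigma$ for every monomial of top degree.
As $\deg G$ is a maximum of finitely many affine functions of $\epsilon$,
\eqref{tau} is constant on $[0,1]$.

If $\nu_s$ was $1$, then $s=1$, and at $\epsilon=1$ we have
$\nu_s=\kappa_s^j=\kappa_s^k=0$. Thus $\deg c_1=\deg z_1=0$. The factor
$e^{c_1Y_a(z_1)}$ does not raise the degree, and its constant term in
$c_1$ is $1$. So deleting the string does not change \eqref{tau}.
\end{proof}

\begin{proposition}\label{pr:trunc}
$\tau^{j,k}_\gamma(\Phi(p))=\tau^{j,k}_\gamma(\Phi(p_{[k]}))$.
\end{proposition}

\begin{proof}
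We use induction on $\sum_{i>k}(2r_il_i-1)$, for all $\PP$ at once.
Assume $L>k$. By (P1), vacuum factors on the left only shift $j$ and $k$
on both sides. So we may assume that $p$ is highest. Put $S=\Phi(p)$.

Suppose first that $B_L$ is irreducible over $\g_0$. Then
$p^\diamond=u_L\ot x$, where $x$ lies in the $I_0$-component of
$(p_{[L-1]})^\diamond$. By (P3) and (P1), the strings of $\Phi(x)$ have
the lengths $\nu_s$ and the coriggings $J_s$. So their riggings are
$\kappa_s^{L-1}$. A sequence of operators $\et_a$ takes $x$ to
$(p_{[L-1]})^\diamond$. By (P2) and (P3), a sequence of shortenings at
$L-1$ takes $S$ to $\Phi(p_{[L-1]})$. Lemma \ref{le:short} and induction
apply.

Otherwise, split the last factor as in (P4). This lowers the induction
parameter. If $l_L\ge2$, then $S$ is unchanged and we are done. If
$l_L=1$, consider the new state, which has $L+1$ factors. All its
$\kappa^L$ are $\ge-1$ in color $1$ and $\ge0$ in the other colors, and the
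added string of color $1$ has $\kappa^L=-1$. A shortening at $L$ deletes
this string and lowers $\kappa^L$ by $1$ in color $2$. We can then delete
the added string of color $2$, and so on up to color $r_L-1$. What remains
is $S$, so Lemma \ref{le:short} and induction apply again.
\end{proof}

\subsection{Proof of Theorem \ref{th:tau}}
Put $\mathsf g=e^{c_1f_{a_1}(z_1)}\cdots e^{c_Nf_{a_N}(z_N)}$. Let
$\Delta^k_\gamma(S)$ be the degree of $\mathsf g\,v_\gamma$ when
$\deg c_s=-\kappa_s^k$. It is nonnegative, since $\mathsf g\,v_\gamma$
contains the term $v_\gamma$.

\begin{proposition}\label{pr:one}
Let $S=\Phi(p)$, $\gamma\in\Gamma$ and $y=p_{k+1}\ot\cdots\ot p_L$. Then
\begin{equation}\label{one}
\Delta^k_\gamma(S)=\ell\bigl(\E(p_{[k]})-\cc_k(S)\bigr)+\psi_\gamma(y).
\end{equation}
\end{proposition}

\begin{proof}
Write $\gamma=w^{-1}\Lambda$. We use induction on the length of
$w\in W_0$, for all states at once.

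Let $w=1$. The coriggings of $\Phi(p_{[k]})$ are nonnegative, so
$\Delta_\Lambda^k(\Phi(p_{[k]}))=0$. Proposition \ref{pr:trunc} and
\eqref{Ecc} give
\[
\ell\cc_k(S)-\pr\Lambda{\beta(p)}+\Delta^k_\Lambda(S)
=\tau^{k,k}_\Lambda(S)=\ell\,\E(p_{[k]})-\pr\Lambda{\beta(p_{[k]})}.
\]
This is \eqref{one}. In particular
$\Delta^k_{\Lambda_0}(S)=\E(p_{[k]})-\cc_k(S)$ for every state.

Now let $w=w's_a$ be longer than $w'$. Put $\gamma'=w'^{-1}\Lambda$ and
$b=\pr{\gamma'}{\alpha_a}$, so that $0\le b\le\ell$ and
$\gamma=s_a\gamma'$. Let $u$ be the vacuum of $(B^{a,1})^{\ot M}$ with $M$
large, and set
\[
p'=\ft_a^{\max}(u\ot p\ot u)=x'\ot y',\qquad y'=\ft_a^{\max}(y\ot u),
\]
where $x'$ has $k'=M+k$ factors. By (P1), the riggings of color $a$ in
$\Phi(u\ot p\ot u)$ are $J_s+M$. They stay positive while $\ft_a$ creates
one new string and then lengthens it. By (P2), $S'=\Phi(p')$ therefore
consists of the strings of $S$, with $\kappa^{k'}_s$ equal to the old
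$\kappa_s^k$, and one more string. The new string has color $a$, length
$\nu=2M+\pr{\alpha_a^\vee}{\wt p}$ and rigging $-\nu$. As $\nu$ exceeds
all $\nu_s$ and $l_i$, its corigging is
$\pr{\alpha_a^\vee}{\wt p'}+\nu=0$. So its $\kappa^{k'}$ is $-\kappa$,
where $\kappa=\pr{\alpha_a^\vee}{\lambda'}=M+O(1)$ and $\lambda'$ is the
weight of the vacuum of the crystal containing $y\ot u$.

The new string is the longest, so it acts first on $v_{\gamma'}$. Write
\[
e^{cf_a(z)}v_{\gamma'}=\sum_{0\le m\le\ell,\ D\ge0}c^mz^Dv_{m,D},
\qquad\deg c=\kappa,\quad\deg z=-\nu.
\]
The vector $v_{\gamma'}$ is a highest weight vector for the subalgebra
$\widehat{\mathfrak{sl}}_2$ of color $a$. The vector $v_{m,D}$ has weight
$\gamma'-m\alpha_a-D\delta$. Applying $s_a$ shows that $v_{m,D}=0$ unless
$m-b\le D$. Also $v_{b,0}$ is a nonzero multiple of $v_\gamma$, so the
term $(b,0)$ contributes the degree $b\kappa+\Delta^k_\gamma(S)\ge b\kappa$.

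For any $(m,D)$, the series $z_N^D\mathsf g\,v_{m,D}$ is a power series in
$z_1,z_2/z_1,\dots$. So the term $(m,D)$ contributes at most
\[
m\kappa-D(\nu-\nu_N)+\ell\sum_{s\in S}|\kappa_s^k|.
\]
If $m<b$, this is at most $b\kappa-\kappa+O(1)$. If $m\ge b$ and $D\ge1$,
it is at most $b\kappa-(\nu-\kappa)+O(1)$. Both are less than $b\kappa$
for large $M$. (If $S$ is empty, read $z_N=1$ and $\nu_N=0$.) Therefore
\[
\Delta^{k'}_{\gamma'}(S')=b\kappa+\Delta^k_\gamma(S),\qquad
\Delta^{k'}_{\Lambda_0}(S')=\Delta^k_{\Lambda_0}(S).
\]
The second equality is the same computation for $\Lambda_0$, where $b=0$.

By \eqref{max} and the extremality of $u$, we have
$F_{w'}y'=F_w(y\ot u)=F_wy\ot F_wu$. Hence
\[
\psi_{\gamma'}(y')=\psi_\gamma(y)+\pr\Lambda{w'\lambda'-w\lambda'}
=\psi_\gamma(y)+b\kappa.
\]
The induction hypothesis for $p'$ reads
$\Delta^{k'}_{\gamma'}(S')=\ell\Delta^{k'}_{\Lambda_0}(S')
+\psi_{\gamma'}(y')$. Substituting the last three equalities gives
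\eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tau}]
By Proposition \ref{pr:trunc} we may assume $L=k$. Then
$\kappa_s^k\ge0$ for all $s$. We claim that $\deg G=\Delta^j_\gamma(S)$.

We have $G=(\mathsf g\ot\mathsf g')\mathbf v$, where $\mathsf g'$ is
$\mathsf g$ with $c_s$ replaced by $c_s\phi^{jk}_{a_s}(z_s)$. The component
of $G$ along $v_{\gamma^-}$ in the second factor is $\mathsf g\,v_\gamma$,
because the currents lower weights. This gives
$\deg G\ge\Delta^j_\gamma(S)$.

Conversely, $\deg\mathsf g'v'\le0$ for $v'\in\ol V{}'$, since
$\deg c_s\phi^{jk}_{a_s}(z_s)=-\kappa^k_s\le0$. Lemma \ref{le:ward}, with
trivial second module and $m=k$, gives
\[
\deg\bigl(\phi_a^{jk}(0)\,\mathsf g\,e_av\bigr)\le\deg\mathsf g\,v
\]
for every weight vector $v\in\ol V$. By iteration,
$\deg(q^\beta\mathsf g\,v)\le\deg\mathsf g\,v_\gamma$ for
$v\in U(\mathfrak n)_\beta v_\gamma$. With \eqref{sing}, this proves the
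claim.

Now insert \eqref{one}, with $j$ in place of $k$, and \eqref{Ecc} into
\eqref{tau}. The result is \eqref{two}. It implies
\[
\tau^{k,k}_\gamma(S)-\tau^{k-1,k}_\gamma(S)=\ell H_k-\psi_\gamma(p_k).
\]
So \eqref{three} follows from \eqref{tel} and Theorem \ref{th:main}.
For dominant $\gamma$, the right side of \eqref{two} with $j=k$ is
$\E_\gamma(p_{[k]})$ by \eqref{tel}.
\end{proof}

\subsection{Level one and the conjecture of Kuniba, Sakamoto and Yamada}
For a weight $\mu$ of $\g_0$ put
\begin{multline}\label{lev1}
t_k(\mu;S)=-\min_{T\subseteq S}\Bigl(
\frac12\sum_{s,t\in T}C_{a_sa_t}\min(\nu_s,\nu_t)+\sum_{s\in T}J_s\\
-\sum_{s\in T}\ \sum_{i\le k,\ r_i=a_s}\min(\nu_s,l_i)
+\pr\mu{\beta(T)}\Bigr).
\end{multline}
The function $\tau_k^{(d)}(S)$ of \cite{KSY2} is $t_k(\varpi_d;S)$, where
$\varpi_d$ is a fundamental weight of $\g_0$ and $\varpi_0=0$.

Suppose $\hat\mu\in\Gamma$. In the Frenkel--Kac realization \cite{FK}, the
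coefficient of $\prod_{s\in U}c_s$ in $\mathsf g\,v_{\hat\mu}$ is
\[
\prod_{s\in U}z_s^{1-\pr\mu{\alpha_{a_s}}}
\prod_{s<t,\ s,t\in U}(z_s-z_t)^{C_{a_sa_t}}
\]
times a power series in the $z_s$ with nonzero constant term. So
\[
\Delta^k_{\hat\mu}(S)=\max_{U\subseteq S}\Bigl(\pr\mu{\beta(U)}
-\frac12\sum_{s,t\in U}C_{a_sa_t}\min(\nu_s,\nu_t)
-\sum_{s\in U}\kappa_s^k\Bigr).
\]
Putting $T=S\setminus U$ gives
$t_k(\mu;S)=\cc_k(S)-\pr\mu{\beta(S)}+\Delta^k_{\hat\mu}(S)$.
For $S=\Phi(x\ot y)$, where $x$ has $k$ factors, \eqref{one} becomes
\begin{equation}\label{tk}
t_k(\mu;S)=\E(x)-\pr\mu{\beta(x\ot y)}+\psi_{\hat\mu}(y).
\end{equation}

\begin{corollary}\label{co:conj}
Let $\g=D^{(1)}_n$ with $n\ge4$. For every state $p$ of any tensor product
of KR crystals, and $S=\Phi(p)$,
\begin{align*}
\tau_k^{(d)}(S)&=\E_{\Lambda_d}(p_{[k]})\qquad(d=0,1,n-1,n),\\
\tau_k^{(2)}(S)&=\E_{\Lambda_2}(p_{[k]})-\E_{\Lambda_0}(p_{[k]})
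+\varphi_0(p_{[k]}).
\end{align*}
By Example \ref{ex:D}, this contains Conjecture 5.3 of \cite{KSY2}.
\end{corollary}

\begin{proof}
The first line is \eqref{tk} for dominant $\hat\mu$. For the second, use
the standard coordinates, in which $\varpi_1=\epsilon_1$ and
$\varpi_2=\epsilon_1+\epsilon_2$. Write $p=x\ot y$ with $x=p_{[k]}$.
Since $\hat\epsilon_2=s_1\Lambda_1$ and
$\wt\ft_1^{\max}y=s_1\wt y-\varepsilon_1(y)\alpha_1$, \eqref{tk} gives
\begin{equation}\label{e2}
t_k(\epsilon_2;S)=\E(x)-\pr{\epsilon_2}{\beta(x)}+\varepsilon_1(y).
\end{equation}

Let $u\in B^{1,M}$ be the vacuum with $M$ large, and let $R$ send $u\ot x$
to $x'\ot\xi$. By (P1) and (P6), $S'=\Phi(x'\ot\xi\ot y)$ is $S$ with each
rigging $J_s$ of color $1$ raised by $\nu_s$. So
$t_k(\mu;S')=t_k(\mu+\epsilon_1;S)$. For $\mu=0$ this gives
$\E(x')=\E(x)-\pr{\epsilon_1}{\beta(x)}$. For $\mu=\epsilon_2$, use
\eqref{e2} and $\beta(x')=\beta(x)-\beta(\xi)$ to get
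\[
\tau^{(2)}_k(S)=\E(x)-\pr{\varpi_2}{\beta(x)}
+\ol\xi_2-\xi_2+\varepsilon_1(\xi\ot y).
\]
The first two terms equal $\E_{\Lambda_2}(x)-\E_{\Lambda_0}(x)$.

In $B^{1,M}$ one has $\varepsilon_1(\xi)=\ol\xi_1+(\xi_2-\ol\xi_2)_+$ and
$\varphi_0(\xi)=\ol\xi_1+(\ol\xi_2-\xi_2)_+$ \cite{KKM}. Since
$\wt\xi=M\epsilon_1+O(1)$, both $\varphi_1(\xi)$ and $\varepsilon_0(\xi)$
are large. Hence
\[
\ol\xi_2-\xi_2+\varepsilon_1(\xi\ot y)=\varphi_0(\xi)
=\varphi_0(x'\ot\xi)=\varphi_0(u\ot x)=\varphi_0(x).\qedhere
\]
\end{proof}

\subsection{The other nonexceptional types}\label{ss:fold}
Any remaining nonexceptional $\g$ is a folding of an algebra $\g^\sharp$
of type $A^{(1)}$ or $D^{(1)}$. A node $i\in I$ corresponds to an orbit
$O_i$ of mutually nonadjacent nodes, with $O_0=\{0\}$, and has a scaling
factor $m_i$. We use the following from \cite{OSS}. Each KR crystal has a
vacuum preserving injection $\iota$ into a tensor product of KR crystals
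of $\g^\sharp$, with
\[
\iota\,\et_i=\prod_{j\in O_i}\et_j^{\,m_i}\,\iota,\qquad
\varepsilon_j\,\iota=m_i\varepsilon_i,\qquad
\varphi_j\,\iota=m_i\varphi_i\qquad(j\in O_i).
\]
The same relations hold on tensor products. The bijection of type $\g$ is
constructed so that $S^\sharp=\Phi(\iota p)$ is the rigged configuration
of $p$, with its strings copied along the orbits and rescaled. Let
$k^\sharp$ be the number of factors of $\iota p_{[k]}$. Let
$w\mapsto w^\sharp$ be the embedding of Weyl groups given by
$s_i\mapsto\prod_{j\in O_i}s_j$.

\begin{corollary}
Let $\gamma=w^{-1}\Lambda_i$ with $w\in W_0$ and $i\in I$. Choose
$i'\in O_i$ and put $\gamma^\sharp=(w^\sharp)^{-1}\Lambda_{i'}$. Then
\[
\E_\gamma(p_{[k]})=\rho_\gamma(p_{[k]})=\frac1{m_i}\sum_{j=1}^k
\Bigl(\tau_{\gamma^\sharp}^{j^\sharp,\,j^\sharp}(S^\sharp)
-\tau_{\gamma^\sharp}^{(j-1)^\sharp,\,j^\sharp}(S^\sharp)\Bigr).
\]
With Theorem \ref{th:rec}, this gives $\Phi^{-1}$ in every nonexceptional
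type.
\end{corollary}

\begin{proof}
Extend $\iota$ to affinizations by $b[d]\mapsto(\iota b)[m_0d]$. On weights
it induces the Weyl equivariant map
$\alpha_i\mapsto m_i\sum_{j\in O_i}\alpha_j$, which sends $\delta$ to
$m_0\delta$. The embedding of Weyl groups preserves reduced words and
$W^+$, and $\iota$ intertwines $E_w,F_w$ with $E_{w^\sharp},F_{w^\sharp}$.
Hence $\psi_{\gamma^\sharp}\,\iota=m_i\psi_\gamma$, and the levels satisfy
$m_0\ell^\sharp=m_i\ell$. Lemmas \ref{le:empty} and \ref{le:degree} give
$\E\,\iota=m_0\E$. By \eqref{two}, the $j$th summand is therefore
$m_i(\ell H_j-\psi_\gamma(p_j))$. Now use \eqref{tel} and Theorem
\ref{th:main}.
\end{proof}

Two questions are left open. Theorem \ref{th:main} holds in exceptional
types, but we have no tau function formula there, since our proof needs
a bijection with properties like (P1)--(P5). Also, we have compared our
time evolution with the one defined by the combinatorial $R$ only for
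one-row crystals, where \cite{HKT} applies. We expect the two to agree at
integer times for all KR crystals.

\end{document}
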